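\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Boundedness and blow-up for a matrix drift-diffusion model]
{Bounded weak solutions and blow-up \\ for a matrix drift-diffusion model \\
with space-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The matrix drift-diffusion-Poisson model for spin-coherent electron transport is studied in three space dimensions. The magnetization is constant, while the diffusion coefficient $D$ and the spin polarization $p$ depend on the position. A unique global weak solution, bounded uniformly in time, is shown to exist if $D,p\in W^{1,3}$, or more generally if their gradients are bounded up to a small remainder in weak $L^3$. The exponent $3$ is optimal and the smallness cannot be dropped. There is a time-independent scalar coefficient $D$, bounded from above and below, smooth except at the origin, and with $|\na D|\le K/|x|$, for which a solution with smooth data blows up in finite time. The example has $p=0$, so it applies to the classical unipolar drift-diffusion equation. It is built from a self-similar chain of charge pumps encoded in $D$.
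\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spinorial drift-diffusion model of Possanner and Negulescu \cite{PoNe11} in an inhomogeneous material. The Hermitian density matrix $N\in\C^{2\times2}$ and the electric potential $V$ solve, in a bounded domain $\Omega\subset\R^3$,
\begin{align}
 &\pa_tN-\diver\big(DP^{-1/2}(\na N+N\na V)P^{-1/2}\big)+i\gamma[N,\vec m\cdot\vec\sigma]
 =\frac1\tau\Big(\frac12\tr(N)\sigma_0-N\Big),\label{1.N}\\
 &-\lambda_D^2\Delta V=\tr(N)-C(x),\label{1.V}\\
 &N=\tfrac12n_D\sigma_0,\quad V=V_D\quad\text{on }\pa\Omega,\qquad N(0)=N^0.\label{1.bic}
\end{align}
Here $\sigma_0$ is the identity, $\vec\sigma$ is the triple of Pauli matrices, and $P=\sigma_0+p\,\vec m\cdot\vec\sigma$. The parameters $\gamma,\tau,\lambda_D$ are positive, $C$ is the doping profile, and the magnetization $\vec m$ is a constant unit vector. The diffusion coefficient and the spin polarization depend on $x$ only, and for some $\delta_0>0$,
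\begin{equation}\label{1.Dp}
 D,p\in L^\infty(\Omega),\qquad D\ge\delta_0,\qquad 0\le p\le1-\delta_0 .
\end{equation}
We ask how regular $D$ and $p$ have to be for the solutions to stay bounded.

\subsection{State of the art}

J\"ungel, Negulescu, and Shpartko \cite[Theorem 1]{JNS15} proved that \eqref{1.N}-\eqref{1.bic} has a unique global bounded weak solution if $D$ and $p$ are constant. Their bound for the spin-vector density grows exponentially in time. Under \eqref{1.Dp} they could treat only the linear problem with a prescribed potential \cite[Theorem 2]{JNS15}. The finite-volume analysis in \cite{CJS16} and the large-time analysis of Holzinger and J\"ungel \cite{HoJu20} also use constant coefficients, and in \cite{HoJu20} the decay of the perpendicular spin component requires a small relaxation time. Related models with variable magnetization were studied under velocity saturation \cite{Zam14} and for $p=0$ in two dimensions \cite{ZaJu16}. Glitzky \cite{Gli08} obtained bounded solutions to the two-component model in two-dimensional heterostructures.

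For the spinless equations, the global theory goes back to Gajewski and Gr\"oger \cite{GaGr86}. With nonsmooth coefficients in three dimensions, bounded solutions are known under growth conditions on the statistics, which admit the Fermi-Dirac case \cite{GaSk03}. For the Boltzmann statistics underlying \eqref{1.N}, there are global weak solutions without $L^\infty$ bounds \cite{BFPR14}, and regular solutions locally in time \cite{DiRe19}. Since all particles in \eqref{1.N}-\eqref{1.V} repel each other, one might expect \eqref{1.Dp} to be enough for global boundedness. We show that it is not, and we find the threshold in the Sobolev scale.

\subsection{Diagonal formulation}

Write $N=\frac12n_0\sigma_0+\vec n\cdot\vec\sigma$. As in \cite{JNS15}, we use the densities $n_\pm=\frac12n_0\pm\vec n\cdot\vec m$ and $\vec n_\perp=\vec n-(\vec n\cdot\vec m)\vec m$. In an eigenbasis of $\vec m\cdot\vec\sigma$, the matrix $N$ has the diagonal entries $n_\pm$ and an off-diagonal entry $z$ with $|z|=|\vec n_\perp|$. Equation \eqref{1.N} becomes
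\begin{align}
 \pa_tn_\pm-\diver\big(D_\pm(\na n_\pm+n_\pm\na V)\big)&=\frac{n_\mp-n_\pm}{2\tau},
 & D_\pm&=\frac{D}{1\pm p},\label{1.npm}\\
 \pa_tz-\diver\big(D_\perp(\na z+z\na V)\big)&=\Big(2i\gamma-\frac1\tau\Big)z,
 & D_\perp&=\frac{D}{\sqrt{1-p^2}}.\label{1.z}
\end{align}
A \emph{bounded weak solution} on $[0,T]$ is a weak solution with
$$
 N-\tfrac12n_D\sigma_0\in L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega)),\qquad
 n_\pm\in L^\infty(\Omega\times(0,T)).
$$
Our assumptions on the data are those of \cite{JNS15}:
\begin{equation}\label{1.data}
\begin{aligned}
 &\pa\Omega\in C^{1,1},\quad C\in L^\infty(\Omega),\quad 0\le n_D\in H^1(\Omega)\cap L^\infty(\Omega),\\
 &V_D\in W^{2,q_0}(\Omega),\ q_0>3,\quad N^0\in L^2(\Omega),\quad 0\le n_\pm^0\in L^\infty(\Omega).
\end{aligned}
\end{equation}

\subsection{Main results}

The first result extends \cite[Theorem 1]{JNS15} to variable coefficients and makes all bounds uniform in time. We write $\|\cdot\|_s$ for the norm of $L^s$ and $\|\cdot\|_{3,\infty}$ for that of weak $L^3$.

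\begin{theorem}[Existence of bounded weak solutions]\label{thm.ex}
Let \eqref{1.Dp} and \eqref{1.data} hold. There is $\eps_0>0$, depending only on $\Omega$, $\delta_0$, and $\|D\|_\infty$, with the following property. Suppose that $D,p\in W^{1,1}(\Omega)$ and
\begin{equation}\label{1.grad}
 |\na D|+|\na p|\le f_1+f_2,\qquad \|f_1\|_{3,\infty}\le\eps_0,\quad f_2\in L^\infty(\Omega).
\end{equation}
Then \eqref{1.N}-\eqref{1.bic} has a unique global bounded weak solution, and
$$
 0\le n_\pm\in L^\infty(0,\infty;L^\infty(\Omega)),\qquad V\in L^\infty(0,\infty;W^{2,q_0}(\Omega)).
$$
If $\vec n^0$ is bounded, then $\|\vec n_\perp(t)\|_\infty\le Ke^{-t/\tau}\|\vec n_\perp^0\|_\infty$ for all $t>0$, so that $N$ is bounded uniformly in time. Condition \eqref{1.grad} holds for all $D,p\in W^{1,3}(\Omega)$.
\end{theorem}

Condition \eqref{1.grad} also allows for discontinuous coefficients with $|\na D|=o(1/|x|)$ near a point. As in \cite{JNS15}, the proof uses the sign of the Poisson equation. The terms containing $\na D_\pm$ have the same scaling as the resulting good term. They can be absorbed in an $L^s$ estimate with $3/2<s<2$, which is just strong enough to start an Alikakos iteration.

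The second result shows that the hypothesis is sharp.

\begin{theorem}[Blow-up]\label{thm.bl}
Let $\Omega$ be the unit ball, let $p=0$, $C=0$, $n_D=V_D=0$, and let $\gamma,\tau,\lambda_D,\vec m$ be arbitrary. There exist $D\in C^\infty(\overline\Omega\setminus\{0\})$ with
$$
 0<\inf D\le\sup D<\infty,\qquad |\na D(x)|\le K/|x|,
$$
and $0\le n^0\in C_c^\infty(\Omega)$ such that the bounded weak solution with $N^0=\frac12n^0\sigma_0$ has a finite maximal existence time $T^*$, and
$$
 \|n_0(t)\|_{3/2}\to\infty,\qquad V(0,t)\to\infty\qquad\text{as }t\to T^*.
$$
\end{theorem}

This coefficient lies in $W^{1,s}(\Omega)$ for every $s<3$, and $\na D$ lies in weak $L^3$. Hence Theorem \ref{thm.ex} fails under \eqref{1.Dp} alone, it fails in every Sobolev space $W^{1,s}$ with $s<3$, and the smallness in \eqref{1.grad} cannot be removed. The ratio $\sup D/\inf D$ in the example is very large. Coefficients that are merely continuous, or that jump across one smooth interface, are covered by neither theorem.

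The idea of the proof is to let $D$ describe an electronic circuit. Regions where $D$ is large act as capacitors and wires, and a thin gap in a wire acts as a valve, which closes when nearby charges raise the potential. The circuit consists of similar stages that shrink to the origin. Each stage has three capacitors: a gate, a store, and a booster. Incoming charge first loads the gate, which closes the outlet of the store. A small portion then enters the store, and the remainder goes to the booster. This closes the inlet of the store and lifts its electrochemical potential. When the gate has discharged, the outlet opens abruptly, and the store fires the next stage at a higher density and on a shorter time scale.

Three known ideas enter the construction. Lifting a stored charge capacitively is the principle of the charge pump \cite{Dic76}. Thin, highly conducting fibers were used by Camar-Eddine and Seppecher \cite{CaSe02} to produce nonlocal couplings from a scalar diffusion coefficient. Blow-up through a self-replicating circuit with a delayed, abrupt transition is the strategy of Tao \cite{Tao16} for an averaged Navier-Stokes equation. No result from these works is used below.

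The paper is organized as follows. Theorem \ref{thm.ex} is proved in Section \ref{sec.ex}. In Section \ref{sec.ode} we analyze the circuit equations, and in Section \ref{sec.bl} we realize them by a coefficient $D$ and prove Theorem \ref{thm.bl}. The appendix contains a linear $L^\infty$ estimate.

\section{Existence of solutions}\label{sec.ex}

\subsection{Local solutions}

The following lemma needs no regularity of the coefficients.

\begin{lemma}\label{lem.loc}
Under \eqref{1.Dp} and \eqref{1.data}, there is a unique bounded weak solution on a maximal interval $[0,T^*)$, and $n_\pm\ge0$. If $\|n_0(t)\|_s$ is bounded on $[0,T^*)$ for some $s>3/2$, then $T^*=\infty$ and $n_\pm$ are bounded uniformly in time.
\end{lemma}

\begin{proof}
For $R>0$ and $\rho\in C([0,T];L^2(\Omega))$, solve \eqref{1.V} with $\max\{0,\min\{\rho,R\}\}$ in place of $\tr(N)$. Then $\na V$ is bounded in terms of $R$. Solve the linear system \eqref{1.npm} with this potential. By Lemma \ref{lem.bd} and the $L^2$ estimate, $n_\pm$ are nonnegative and bounded in terms of $R$ and $T$. Two inputs $\rho,\widetilde\rho$ therefore give
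$$
 \frac{d}{dt}\sum_\pm\|n_\pm-\widetilde n_\pm\|_2^2\le K\sum_\pm\|n_\pm-\widetilde n_\pm\|_2^2+K\|\rho-\widetilde\rho\|_2^2 .
$$
Thus $\rho\mapsto n_++n_-$ is a contraction for an exponentially weighted norm, and the truncated problem has a global solution. The same inequality gives the uniqueness of bounded weak solutions.

As long as $\|n_0(t)\|_2\le\|n_0^0\|_2+1$, the field $\na V$ is bounded in $L^6$ independently of $R$. Lemma \ref{lem.bd} then bounds $n_\pm$ independently of $R$, so for large $R$ the truncation is inactive on some time interval. The linear equation \eqref{1.z} now determines $z$.

If $\|n_0(t)\|_s$ is bounded, where we may take $3/2<s\le2$, then $\na V$ is bounded in $L^{3s/(3-s)}$, and $3s/(3-s)>3$. By Lemma \ref{lem.bd}, $n_\pm$ are bounded on $[0,T^*)$. If $T^*$ were finite, the solution would coincide with a truncated one, extend to $T^*$, and could be restarted there.
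\end{proof}

\subsection{Proof of Theorem \ref{thm.ex}}

In this proof, $c_0$ and $K_0$ depend only on $\Omega$, $\delta_0$, $\|D\|_\infty$, while $c$ and $K$ may depend on all data but not on time. Write $V=W+V_*$, where $W\in H_0^1(\Omega)$ solves $-\lambda_D^2\Delta W=n_0$ and $\na V_*$ is bounded. By \eqref{1.grad}, $|\na D_\pm|\le K_0f_1+K$. The H\"older and Sobolev inequalities in Lorentz spaces \cite{ONe63,Pee66} give $\|fh\|_s\le K(\Omega,s)\|f\|_{3,\infty}\|h\|_{W^{1,s}}$ for $1<s<3$. With elliptic regularity,
\begin{equation}\label{2.lor}
 \|f_1\na W\|_s\le K_0\eps_0\lambda_D^{-2}\|n_0\|_s\qquad\text{for }s=2\text{ and }s=11/4 .
\end{equation}

{\em Step 1: Electric energy.} We test \eqref{1.npm} with $W$, add the two equations, and integrate the diffusion term by parts:
\begin{align*}
 \frac{\lambda_D^2}{2}\frac{d}{dt}\|\na W\|_2^2
 &=\sum_\pm\int_\Omega\Big(n_\pm-\frac{n_D}2\Big)\big(\na D_\pm\cdot\na W-\lambda_D^{-2}D_\pm n_0\big)dx\\
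 &\quad-\sum_\pm\int_\Omega D_\pm\Big(\frac12\na n_D+n_\pm\na V\Big)\cdot\na W\,dx\\
 &\le-(c_0-K_0\eps_0)\lambda_D^{-2}\|n_0\|_2^2
 +\int_\Omega n_0\big(K|\na W|-c_0|\na W|^2\big)dx+K\|n_0\|_2+K.
\end{align*}
For small $\eps_0$, the right-hand side is at most $K-c\|n_0\|_2^2$. Since $\|\na W\|_2\le K\|n_0\|_2$, it follows that $\|\na W(t)\|_2\le K$ for all $t<T^*$.

{\em Step 2: Bound in $L^{7/4}$.} Let $s=7/4$ and $k=1+\sup n_D$. Let $h$ be the $C^1$ function that vanishes on $[0,k]$ and satisfies $h''(y)=y^{s-2}$ for $y>k$. Put $\Psi(y)=(y^s-k^s)^+/s$, so that $y h''(y)=\Psi'(y)$. We test \eqref{1.npm} with $h'(n_\pm)$. The diffusion and relaxation terms have a good sign, and therefore
\begin{align*}
 \frac{d}{dt}\sum_\pm\int_\Omega h(n_\pm)dx
 &\le\sum_\pm\int_\Omega\Psi(n_\pm)\big(\na D_\pm\cdot\na V-\lambda_D^{-2}D_\pm(n_0-C)\big)dx\\
 &\le-(c_0-K_0\eps_0)\lambda_D^{-2}\|n_0\|_{s+1}^{s+1}+K\|n_0\|_{s+1}^s\big(\|\na W\|_{s+1}+1\big)+K,
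\end{align*}
where we used \eqref{2.lor} with the exponent $s+1=11/4$. By interpolation and Step 1, $\|\na W\|_{s+1}\le\eps\|n_0\|_{s+1}+K(\eps)$ for every $\eps>0$. So the right-hand side is at most $K-c\|n_0\|_{s+1}^{s+1}$. As $cy^s-K\le h(y)\le Ky^s$, the norm $\|n_0(t)\|_{7/4}$ is bounded uniformly. Lemma \ref{lem.loc} gives global existence and the bound for $n_\pm$, and elliptic regularity gives the bound for $V$.

{\em Step 3: The perpendicular component.} The function $e^{(1/\tau-2i\gamma)t}z$ solves the real equation $\pa_ty=\diver(D_\perp(\na y+y\na V))$ with zero boundary values. It is a linear combination of four nonnegative solutions with initial values at most $\|z(0)\|_\infty$. Their $L^1$ norms are nonincreasing, so by Lemma \ref{lem.bd} they are bounded by $K\|z(0)\|_\infty$. This proves the decay estimate.

Finally, every function in $L^3$ is the sum of a bounded function and a function with small $L^3$ norm, which gives the last assertion. \qed

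\section{A chain of charge pumps}\label{sec.ode}

Let $A$ be large and put
$$
 \ell=A^{-2},\qquad \ell_j=\ell^j,\qquad H=A^6,\qquad q=100,\qquad a=3/q .
$$
Fix an integer $j_0\ge3$. Stage $j\ge j_0$ carries three nonnegative charges $g_j,s_j,c_j$ on its gate, store, and booster. They generate the potentials $G_j=A^7g_j$ and $Q_j=s_j+c_j$. We define the \emph{levels}
$$
 U_j^g=e^{-H}g_je^{G_j},\qquad U_j^s=e^{-A/2}s_je^{Q_j},\qquad U_j^c=e^{-H}c_je^{Q_j},
$$
and the currents through four valves,
\begin{equation}\label{3.F}
\begin{aligned}
 F_j^1&=A^{-1}e^{-Q_j}(U_j^g-U_j^s), & F_j^2&=U_j^g-U_j^c,\\
 F_j^3&=e^{H}e^{-G_j}(U_j^g-U_j^c), & F_j^4&=e^{H/2}e^{-G_j}(U_j^s-\ell^{-2}U_{j+1}^g),
\end{aligned}
\end{equation}
with $F_{j_0-1}^4=0$. The circuit equations are
\begin{equation}\label{3.ode}
\begin{aligned}
 \ell_j^2\dot g_j&=\ell F_{j-1}^4-F_j^1-F_j^2-F_j^3+\mathcal R_j^g,\\
 \ell_j^2\dot s_j&=F_j^1-F_j^4+\mathcal R_j^s,\qquad
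 \ell_j^2\dot c_j=F_j^2+F_j^3+\mathcal R_j^c,
\end{aligned}
\end{equation}
where the $\mathcal R_j$ are error terms.

Set $t_{j_0}=0$. Let $t_{k+1}$ be the first time in $[t_k+\ell_k^2/10,\,t_k+\ell_k^2]$ at which $G_k\le H/2+3A/5$, and let $t_{k+1}=t_k+\ell_k^2$ if there is no such time. We call $[t_k,t_{k+1})$ the $k$th period. On it we put
$$
 k(t)=k,\qquad b_j(t)=\min\{1,\ell^{(2-a)(j-k)}\}.
$$
The function $b_j$ is nondecreasing, and all periods after $t_k$ end before $t_k+2\ell_k^2$.

\begin{proposition}\label{prop.ode}
There exist $A$ and $\eps>0$ with the following property. Let nonnegative, absolutely continuous functions solve \eqref{3.ode} on an interval $[0,T]$ on which $k(t)$ is defined. Suppose that $|\mathcal R_j|\le\eps b_j$ and $\sup_{j,t}\ell_j^{-2}(g_j+s_j+c_j)<\infty$. Suppose also that at $t=0$ the charges $g_{j_0},s_{j_0},c_{j_0},g_{j_0+1}$ differ from $1/A,1/A,A,0$ by at most $\eps$, and that all other charges vanish. Then on $[0,T]$,
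$$
 U_j^g,\,U_j^s,\,U_j^c\le e^{3A}b_j\quad\text{for all }j,\qquad c_j\ge A/2\quad\text{for }j_0\le j<k(t).
$$
\end{proposition}

\begin{proof}
The constants in $O(\cdot)$ are absolute, $A$ is large, and $\eps$ is small in terms of $A$. Every assertion refers only to times in $[0,T]$. By continuity, we may assume that
\begin{equation}\label{3.star}
 U_j^g\le e^{A/8}\quad\text{for all }j,
\end{equation}
provided that we recover this bound with an additional factor $0.6$. We introduce the tail charges
$$
 \Theta_j=\sum_{i\ge0}\ell^i(g_{j+i}+s_{j+i}+c_{j+i}),\qquad \Xi_j=s_j+\ell\Theta_{j+1}.
$$
The currents telescope and the errors are summable. Hence, for $j\ge k(t)$,
\begin{equation}\label{3.tail}
 \ell_j^2\dot\Theta_j=\ell F_{j-1}^4+O(\eps),\qquad \ell_j^2\dot\Xi_j=F_j^1+O(\eps).
\end{equation}

We use induction on $k$. The index $k$ is omitted, and a prime denotes the derivative with respect to $\theta=(t-t_k)/\ell_k^2\in[0,2]$. Put $I(\theta)=\int_0^\theta\ell F_{k-1}^4$ and $\theta_1=2/(5A)$. The induction hypothesis for $k>j_0$ is
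\begin{align}
 &\Theta\le e^{-A/12},\quad \Xi\le e^{-H}\quad\text{at }\theta=0,\label{3.H1}\\
 &\begin{aligned}
 &-e^{-A/5}\le I'\le e^{A/9},\quad I\le2A\quad\text{on }[0,\theta_1],\\
 &|I(\theta_1)-A|\le\sqrt A,\qquad |I-I(\theta_1)|\le e^{-A/4}\quad\text{for }\theta\ge\theta_1 .
 \end{aligned}\label{3.H2}
\end{align}
We shall use the identities $F^1=A^{-1}e^{-Q}U^g-A^{-1}e^{-A/2}s$ and $F^3=g-ce^{Q-G}$.

{\em Step 1: Loading.} Let $\theta\le\theta_1$. By \eqref{3.tail}, $Q\le\Theta\le2A+1$. Hence $U^c\le e^{-H/2}$ and $U^s\le e^{3A}$. If $G\ge H/2$, then $g'\le e^{A/9}-U^g+1$. Therefore $U^g\le\frac12e^{A/8}$, which implies $G\le H+A$ and $g\le2/A$.

Let $\theta_*$ be the first time at which $G=0.9H$. Before it we have $U^g\le e^{-H/10}$, so $\Xi\le e^{-H/10}$ by \eqref{3.tail}, and $c'\le3/A$. Thus $Q\le1/A$ and $\Theta\le1$ up to $\theta_*$. Since $\Theta(\theta_1)\ge A/2$, we get $\theta_*<\theta_1$.

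In the range $0.8H\le G\le0.9H$ we have $g'\ge-2/A$, and $2\theta_1/A<0.1/A$. Hence $G\ge0.8H$ on $[\theta_*,\theta_1]$. There $|F^4|\le e^{-H/4}$ by \eqref{3.star}, and
$$
 s'=A^{-1}e^{-Q}U^g+O(e^{-A/3}),\qquad Q'=(1+A^{-1}e^{-Q})U^g+O(A^{-1}).
$$
Eliminating $U^g$ gives $(s+\log(A+e^{-Q}))'=O(A^{-2})$. Moreover, $\Theta_{k+1}\le e^{-H/20}$ on $[0,\theta_1]$, and $Q=\Theta-g-\ell\Theta_{k+1}$. We conclude that at $\theta_1$,
\begin{equation}\label{3.S}
\begin{aligned}
 &s=A^{-1}+O(A^{-2}),\qquad Q=A+O(\sqrt A),\\
 &G\ge0.8H,\qquad U^g\le\tfrac12e^{A/8},\qquad \Theta_{k+1}\le e^{-H/20}.
\end{aligned}
\end{equation}
For $k=j_0$ we have $I=0$, and \eqref{3.S} holds at $\theta=0$. In this case Step 2 is read with $\theta_1=0$.

{\em Step 2: Waiting.} Let $\theta_1\le\theta\le2$. As long as $|Q-A|\le A/100$, $s\le2/A$, and $G\ge H/20$, we have $|F^1|\le e^{-A/3}$ and, by \eqref{3.star},
\begin{equation}\label{3.out}
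 F^4=\Gamma(s-s_*),\qquad \Gamma=e^{H/2-A/2+Q-G},\qquad 0\le s_*\le e^{-A/3}.
\end{equation}
Thus $s'\le2e^{-A/3}$ whenever $s\ge e^{-A/3}$. The sum $g+c$ is constant up to $O(e^{-A/4})$. The function $\widetilde G=G-A^7(I-I(\theta_1))$ differs from $G$ by at most $e^{-A/5}$ and satisfies
\begin{equation}\label{3.G}
 \widetilde G'=-\widetilde G-A^7(1+A^{-1}e^{-Q})U^g+O(e^{-A/5}).
\end{equation}
In particular $\widetilde G$ decreases, and so $U^g\le0.6\,e^{A/8}$. The term with $U^g$ is negligible when $\widetilde G\le0.9H$. By comparison,
$$
 0.8He^{\theta_1-\theta}-1\le G\le(H+A)e^{\theta_1-\theta}+1 .
$$
These estimates give $Q=A+O(\sqrt A)$, $s\le1.5/A$, and $G\ge H/10$. So the three provisional bounds persist for all $\theta\le2$, and $c\ge A/2$.

We also see that $G$ first reaches $H/2+3A/5$ at some $\theta\in(1/10,1)$, and this time is $t_{k+1}$. Before it, $\Gamma\le e^{-A/11}$. Consequently,
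\begin{equation}\label{3.pre}
 s(t_{k+1})=A^{-1}+O(A^{-2}),\qquad \Theta_{k+1}\le e^{-A/12}\quad\text{on }[t_k,t_{k+1}].
\end{equation}

{\em Step 3: Release.} The loading interval of stage $k+1$ starts at $t_{k+1}$ and has length $\frac25A^{-5}$ in the variable $\theta$. By \eqref{3.G}, $G$ decreases on it with slope $H/2$, up to an error $O(1)$ in $G$. Hence $\log\Gamma$ increases linearly from $-A/10$ to $A/10$, up to an error $O(\sqrt A)$. By \eqref{3.out}, $-e^{-A/5}\le F^4\le e^{A/9}$ on this interval.

On its last quarter we have $\Gamma\ge e^{A/21}$. So $s=O(e^{-A/3})$ at its end, and by Step 2 this remains true afterwards. The accumulated input of stage $k+1$ is
$$
 \ell^{-1}\int F^4d\theta=A^2\big(s(t_{k+1})-s+O(e^{-A/3})\big).
$$
Together with \eqref{3.pre}, this gives \eqref{3.H2} for $k+1$.

{\em Step 4: The stages ahead.} Put $e_0=e^{-H-A/14}$ and
$$
 f=\frac{\ell^{-a}-1}{A+e^{-H/2}/2}\ge\frac1{2A},\qquad u_s=1+Af,\qquad u_c=1+\frac{f}{1+e^H}.
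$$
Note that $u_s,u_c\le\ell^{-a}$. We claim that $\Xi_{k+1}\le\ell e_0$ on $[t_k,t_{k+1}]$, and that for $j=k+2+i$, $i\ge0$,
\begin{equation}\label{3.bar}
 g_j\le e_0\ell^{(2-a)i},\qquad e^{H-A/2}s_j\le u_se_0\ell^{(2-a)i},\qquad c_j\le u_ce_0\ell^{(2-a)i}.
\end{equation}
At time $t_k$, the inequalities \eqref{3.bar} are strict and $\Xi_{k+1}\le\ell e_0/2$. This follows from \eqref{3.bar} for the previous period, or from the initial values. During the period, $F_{k+1}^1\le e^{-H-A/12}$ by \eqref{3.pre}. So \eqref{3.tail} gives $\Xi_{k+1}\le\ell e_0$, and hence $g_{k+2}\le e_0$.

Suppose that one of the other inequalities in \eqref{3.bar} becomes an equality for the first time. Only finitely many can do so, since the charges are $O(\ell_j^2)$ on $[0,T]$. We measure currents in the unit $e^{-H}e_0\ell^{(2-a)i}$. Replacing $e^{\pm G}$ and $e^{\pm Q}$ by $1$ changes the right-hand sides of \eqref{3.ode} by $O(A^9e^{-A/14})$. The resulting linear system is cooperative. At the upper bounds in \eqref{3.bar}, its currents are
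$$
 F_j^1=-f,\qquad F_j^2+F_j^3=-f,\qquad F_j^4=-f/2,\qquad \ell F_{j-1}^4=-\ell^{a-1}f/2\quad(i\ge1).
$$
Each right-hand side in question is therefore at most $-f/2\le-1/(4A)$. This margin exceeds the nonlinear corrections and the errors $\mathcal R_j$. So the charge that touches its bound is strictly decreasing, a contradiction.

This proves the claim, and with \eqref{3.pre} it proves \eqref{3.H1} for $k+1$. The bounds for the levels and the improved form of \eqref{3.star} follow from Steps 1 and 2 for $j\le k(t)$, and from \eqref{3.pre} and \eqref{3.bar} for $j>k(t)$.
\end{proof}

\section{Blow-up of solutions}\label{sec.bl}

Under the assumptions of Theorem \ref{thm.bl}, we have $\vec n=0$, and $n=n_0$ solves
\begin{equation}\label{4.eq}
 \pa_tn=\diver\big(D(\na n+n\na V)\big),\quad -\Delta V=\mu n\quad\text{in }\Omega,\qquad n=V=0\quad\text{on }\pa\Omega,
\end{equation}
with $\mu=\lambda_D^{-2}$. Multiplying $n$ by a constant, we may choose $\mu>0$ freely.

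We fix $A$ and $\eps$ as in Proposition \ref{prop.ode}. Three more parameters are chosen in this order: a large integer $L$, a small radius $r$, and a large number $\Lambda$. We set $\delta=\Lambda^{-4}$. Constants $K_A,c_A$ depend only on $A$, constants $K_L$ on $A,L$, and constants $K,c$ on $A,L,r$. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small, uniformly in time and in the stage, by choosing $L,r,\Lambda$ in this order.

The equations in \eqref{4.eq} keep their form under $x=\ell_j\hat x$, $t=\ell_j^2\hat t$, $n=\ell_j^{-2}\hat n$. We call these variables the \emph{units of stage $j$} and omit the hats. We also use the shells $\mathcal A_j=\{\ell_{j+1}<|x|\le\ell_j\}$, $j\ge0$.

\subsection{Construction of the coefficient}

Let $\Sigma$ be the group of order $2L$ generated by the rotation through $2\pi/L$ about the $x_3$-axis and the reflection $x_3\mapsto-x_3$. We describe a model stage in the wedge $\{x_3>0,\ 0<\arg(x_1+ix_2)<2\pi/L\}$.

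{\em Capacitors.} Take the three circles about the axis at height $1/4$ with radii $A^{-7}/2$, $1/2$, and $1/4$. Let $\mathcal N_G,\mathcal N_Q,\mathcal N_0$ be the balls of radius $A^{-7}/(4L)$ about the midpoints of their arcs in the wedge. Choose balls $B_g\Subset\mathcal N_G$ and $B_s,B_c\Subset\mathcal N_Q$ with disjoint closures and with volumes $\nu\beta_i/L^3$, where
$$
 \beta_g=\beta_c=e^H,\qquad \beta_s=e^{A/2}.
$$
This is possible for a small $\nu=\nu(A)$. We put $\mu=2\pi^2L^2/(\nu\log L)$.

{\em Wires.} Choose four smooth simple curves in the wedge. Each joins interior points of two balls and contains a straight segment outside the balls, as follows:
$$
\begin{array}{c|cccc}
 \text{curve }e & 1 & 2 & 3 & 4\\ \hline
 \text{joins} & B_g,\,B_s & B_g,\,B_c & B_g,\,B_c & B_s,\,\ell B_g\\
 \text{segment in} & \mathcal N_Q & \mathcal N_0 & \mathcal N_G & \mathcal N_G\\
 \kappa_e & A^{-1} & 1 & e^H & e^{H/2}
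\end{array}
$$
The curves lie in $\{1/5<|x|<3/4\}$, except that after its segment the fourth runs in $\{\ell/5<|x|<3/4\}$. In three dimensions we can arrange that the curves and all their dilates by powers of $\ell$ are disjoint, and that each meets the balls and their dilates only in an initial and a final arc. We thicken the curves to tubes of radius $r$.

{\em Valves.} At the midpoint of the $e$th segment, use an axial coordinate $\xi$ and a transverse coordinate $y\in\R^2$. We call $\{|\xi|<r,\ |y|<2r\}$ the $e$th cylinder. Cut the tube by removing the gap
$$
 |\xi|<h_e=\frac{\pi L^3r^2}{2\nu\kappa_e}\,\delta .
$$

Stage $j\ge j_0$ is the $\Sigma$-orbit of this configuration, dilated by $\ell_j$. From now on the index $i$ specifies a stage $j$ together with one of the letters $g,s,c$, and $B_i$ is the union of the corresponding $2L$ balls. The \emph{conductor} $E_i$ consists of $B_i$ and the attached pieces of tubes up to the gaps. It lies in $\mathcal A_{j-1}\cup\mathcal A_j$. Let $E=\bigcup_iE_i$.

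We need three kinds of cut-off functions. They are smooth and $\Sigma$-invariant, take values in $[0,1]$, and are the same at every stage up to dilation, except that the first gate has no incoming tube. Widths are measured in the units of the stage concerned. A transition layer of width $h$ has volume at most $Kh$, and derivatives of order $m\le2$ in it are bounded by $Kh^{-m}$.

The function $\zeta$ equals $1$ on $E$ and drops to $0$ across a layer of width comparable to $\delta^2$. In each cylinder it is a product $\zeta_1(\xi)\zeta_2(y)$, with $\zeta_1$ even and nondecreasing in $|\xi|$. We define
\begin{equation}\label{4.D}
 D=\delta+\Lambda\zeta .
\end{equation}
By self-similarity, $D$ has the properties stated in Theorem \ref{thm.bl}.

The function $\chi_i$ equals $1$ on the part of $\supp\zeta$ surrounding $E_i$, and drops to $0$ across a layer of width comparable to $\delta$. The supports of the $\chi_i$ are disjoint, and $D=\delta$ on $\supp\na\chi_i$.

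The third function is $\phi_i=\psi\hat\phi_i$. The factor $\psi$ equals $1$ within distance $\delta^{1/2}$ of the balls and the uncut tubes. It drops to $0$ across a layer of width comparable to $\delta^{1/2}$, and depends only on $y$ in the cylinders. Outside the cylinders, $\hat\phi_i$ equals $1$ near $E_i$ and $0$ near the other conductors. In a cylinder adjacent to $E_i$, oriented so that $E_i$ lies on the side $\xi>0$, it is the function of $\xi$ that rises from $0$ to $1$ with
$$
 \hat\phi_i'=\frac{\alpha(\xi)}{R_eD_1(\xi)},\qquad D_1=\delta+\Lambda\zeta_1,\qquad R_e=\int\frac{\alpha}{D_1}\,d\xi .
$$
Here $\alpha\in C_c^\infty(-r,r)$ is even, nonincreasing in $|\xi|$, and equal to $1$ on $[-r/2,r/2]$. Note that $R_e=(2h_e/\delta)(1+o(1))$.

The charges of stage $j$ are defined, in the units of that stage, by
$$
 \rho_i=\frac{L^2}{2\nu}\int n\phi_i\,dx,\qquad \rho_i\in\{g_j,s_j,c_j\}.
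$$
They determine the levels $U_i$, the times $t_k$, and the functions $k(t)$, $b_j(t)$ as in Section \ref{sec.ode}.

{\em Initial datum.} Let $U_i^0$ be the levels belonging to $(g,s,c)=(1/A,1/A,A)$. In the units of stage $j_0$, put
$$
 n^0=\sum_iU_i^0\chi_ie^{-V^0},\qquad -\Delta V^0=\mu n^0,\qquad V^0=0\text{ on the boundary},
$$
with the sum taken over the three conductors of that stage. The function $V^0$ is the minimizer of a strictly convex functional, and it is smooth, nonnegative, and $\Sigma$-invariant. Let $n$ be the solution from Lemma \ref{lem.loc}. By uniqueness it is $\Sigma$-invariant.

\subsection{A priori hypotheses}

Let $M=10\ell^{-2}e^{3A}$. In the $k$th period and in the original units, define
\begin{align*}
 \bar n&=M\min\{|x|^{-2},\ \ell_k^{a-2}|x|^{-a},\ \ell_k^{-2}\delta^{-a}\}, & v&=(n-\bar n)^+,\\
 d&=\max\{|x|,\ell_k\}, & \omega_j&=\min\{1,d/\ell_j\}^{2q}.
\end{align*}
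When $k$ increases, $\bar n$ increases and $\omega_j$ decreases. Also $\omega_j=1$ for $j\ge k$. Until the end of the proof we assume that $n$ and $k(t)$ are defined on $[0,T]$, and that on this interval
\begin{align}
 \int_\Omega\omega_jv^q\,dx&\le\delta^{1/4}\ell_j^{3-2q}\quad\text{for }0\le j\le k(t),\label{4.B1}\\
 \int_{\mathcal A_j\setminus E}n\,dx&\le\delta^{1/20}\ell_j\quad\text{for }j\ge0 .\label{4.B2}
\end{align}
Both inequalities are strict at $t=0$, because $v(0)=0$ and $n^0$ is supported within a distance of order $\delta$ from $E$. We shall improve both.

Since $a=3/q$, hypothesis \eqref{4.B1} implies that, in the units of stage $j$ and on the shells $\mathcal A_{j'}$ with $|j'-j|\le3$,
\begin{equation}\label{4.n}
 0\le n\le K_Ab_j+v,\qquad \|v\|_q\le K_A\delta^{1/(4q)}b_j .
\end{equation}
The Green function $\mathcal G$ of the ball satisfies $|\na_x\mathcal G(x,y)|\le K_A|x-y|^{-2}$. Summing over the shells and using $a<1$ and $q>3$, we obtain in the original units
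\begin{equation}\label{4.field}
 |\na V|\le K_L/d .
\end{equation}

\subsection{Reduction to the circuit equations}

Let $\bar V_j(t)$ be the mean of $V$ over $\{|x|<\ell_j\}$, and put $W_j=V-\bar V_j$.

\begin{lemma}[Potential]\label{lem.pot}
On $\mathcal A_{j-1}\cup\mathcal A_j$ we have $-o(1)\le W_j\le K_A$. For $j'\in\{j-1,j\}$ with $j'\ge j_0$, the function $W_j$ equals $G_{j'}+o(1)$ on $\ell_{j'}\mathcal N_G$, equals $Q_{j'}+o(1)$ on $\ell_{j'}\mathcal N_Q$, and equals $o(1)$ on $\ell_{j'}\mathcal N_0$.
\end{lemma}

\begin{proof}
We use the units of stage $j$. The set $B_i$ has volume $2\nu\beta_i/L^2$, and the tubes have volume at most $K_Lr^2$. By \eqref{4.n},
\begin{equation}\label{4.rho}
 \rho_i=\frac{L^2}{2\nu}\int_{B_i}n\,dx+o(1)b_j\le K_Ab_j,\qquad \mu\int_{B_i}n\,dx\le\frac{K_A}{\log L}.
\end{equation}
Outside the balls, $\mu n$ is $o(1)$ in $L^2$ on each shell, in the units of that shell. On the tubes this follows from \eqref{4.n}, and outside $E$ it follows by interpolation between \eqref{4.B2} and \eqref{4.n}. In particular, $\mu\int_{\mathcal A_{j'}}n\,dx=o(1)\ell^{j'-j}$ for every $j'$.

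For $x\in\mathcal A_{j-1}\cup\mathcal A_j$, the kernel that represents $W_j(x)$ is at most $K_A|y|^{-2}$ in modulus if $|y|\ge\ell^{-2}$. For the other $y$ it differs from $(4\pi|x-y|)^{-1}$ by at most $K_A$. Hence, up to $o(1)$, $W_j(x)$ is the Newtonian potential of $\mu n$ restricted to the balls of the stages $j-1$ and $j$. This potential is nonnegative.

Let $x,y$ lie in the same set $\mathcal N$, on a circle of radius $R$. The formula $\sum_{m=1}^{L-1}1/\sin(\pi m/L)=(2L/\pi)\log L+O(L)$ gives
\begin{equation}\label{4.ring}
 \bigg|\frac1{2L}\sum_{\sigma\in\Sigma}\frac1{4\pi|x-\sigma y|}-\frac{\log L}{8\pi^2R}\bigg|
 \le K_A\Big(1+\frac1{L|x-y|}\Big).
\end{equation}
The average on the left is at most $K_A$ if $x$ and $y$ lie in different sets $\mathcal N$. For arbitrary $x$, it is at most $K_A(\log L+(L\min_\sigma|x-\sigma y|)^{-1})$. We integrate these bounds against $\mu n$ over the balls. By \eqref{4.n}, the error terms contribute $K_A/\log L$. By \eqref{4.rho} and the choice of $\mu$, the main term in \eqref{4.ring} contributes $\rho_i/(2R)+o(1)$. Since $2R=1$ for $\mathcal N_Q$ and $2R=A^{-7}$ for $\mathcal N_G$, the lemma follows.
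\end{proof}

Next we show that each conductor is close to thermal equilibrium. For a conductor $E_i$ of stage $j$, we use the units of that stage and write $W=W_j$, $b=b_j$, $\chi=\chi_i$. Put
\begin{gather*}
 u=ne^{W},\qquad \bar u_i=\frac{\int\chi^2n\,dx}{\int\chi^2e^{-W}dx},\qquad w=u-\bar u_i,\\
 \mathcal H_i=\int\chi^2e^{-W}w^2dx,\qquad X_i=\int\chi^2\zeta|\na u|^2dx .
\end{gather*}

\begin{lemma}[Conductors]\label{lem.con}
For every conductor, $\mathcal H_i\le K\Lambda^{-3/4}b^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
{\em Step 1: Poincar\'e inequalities.} By symmetry, $u$ has the same mean $u_B$ on each of the $2L$ balls in $B_i$. Hence $\|u-u_B\|_{L^2(B_i)}\le K_AL^{-1}X_i^{1/2}$. Each attached tube begins with a piece of fixed length inside a ball. Integrating along the tube gives $\|u-u_B\|_{L^2(E_i)}\le K_LX_i^{1/2}$, with a constant independent of $r$.

The collar $\supp\chi\setminus E_i$ has volume at most $K\delta$, so integrals over it can be estimated by \eqref{4.n} and H\"older's inequality. We have $\bar u_i\le K_Ab$ and $|\bar u_i-u_B|\le K_A|B_i|^{-1}\int\chi^2|u-u_B|dx$. For small $r$ it follows that
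\begin{equation}\label{4.P}
\begin{aligned}
 \|w\|_{L^2(B_i)}&\le K_AL^{-1}X_i^{1/2}+Kb\delta^{1/2},\\
 \|w\|_{L^2(E_i)}&\le K_LX_i^{1/2}+Kb\delta^{1/2},\qquad \mathcal H_i\le KX_i+Kb^2\delta^{1/2}.
\end{aligned}
\end{equation}

{\em Step 2: Energy inequality.} The number $\bar u_i$ minimizes $\int\chi^2e^{-W}(u-\cdot)^2dx$, so its derivative does not contribute to $\mathcal H_i'$. Since $\na n+n\na V=e^{-W}\na u$,
$$
 \mathcal H_i'=-2\int De^{-W}\na u\cdot\na(\chi^2w)dx+\int\Psi\,\pa_tW\,dx,\qquad
 \Psi=\chi^2e^{-W}w(u+\bar u_i).
$$
On $\supp\na\chi$ we have $D|\na\chi|^2\le K/\delta$, and $\int w^2dx\le Kb^2\delta^{1-2/q}$ on this set. As $\delta^{-2/q}\le\Lambda^{1/4}$, the first term is at most $-c_A\Lambda X_i+K\Lambda^{1/4}b^2$.

Let $\|\Psi\|_*$ be the sum of the norms of $|\Psi|$ in $L^1$ and in $\dot H^{-1}(\R^3)$. We have $|\Psi|\le K_A\chi^2(b+v)|w|$. By the bounds following \eqref{4.ring}, $\sup_x\int_{B_i}|x-y|^{-1}dy\le K_AL^{-2}\log L$. The Schur test and \eqref{4.P} give
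$$
 \mu\|bw\mathbf 1_{B_i}\|_*\le K_A\mu\frac{\sqrt{\log L}}{L}\,b\|w\|_{L^2(B_i)}
 \le\frac{K_A}{\sqrt{\log L}}\,bX_i^{1/2}+Kb^2\delta^{1/2}.
$$
For the remaining parts of $\Psi$ we use $\|\cdot\|_*\le K_A\|\cdot\|_{6/5}$. The tubes contribute $K_Lr^{2/3}b\|w\|_{L^2(E_i)}$. The term $vw$ on $E_i$ contributes $K\delta^{1/(4q)}b\|w\|_{L^2(E_i)}$, and the collar contributes $Kb^2\delta^{1/2}$. Altogether,
\begin{equation}\label{4.Psi}
 \mu\|\Psi\|_*\le o(1)\,bX_i^{1/2}+Kb^2\delta^{1/2}.
\end{equation}

Let $\Phi$ be the Green potential of $\Psi-(\int\Psi\,dx)\mathbf 1_B/|B|$, where $B=\{|x|<1\}$. By the definition of $W$ and by \eqref{4.D},
\begin{equation}\label{4.Wt}
 \int\Psi\,\pa_tW\,dx=-\mu\Lambda\int\zeta(\na n+n\na V)\cdot\na\Phi\,dx
 +\mu\delta\int n(\Delta\Phi-\na V\cdot\na\Phi)dx .
\end{equation}
We have $\|\na\Phi\|_2\le K_A\|\Psi\|_*$. The source of $\Phi$ has integral zero, so $|\na\Phi(y)|\le K_A\|\Psi\|_*|y|^{-3}$ for $|y|\ge\ell^{-2}$. Near the origin $\Delta\Phi$ is constant, and $\na\Phi(0)=0$ by $\Sigma$-invariance. So $|\na\Phi(y)|\le K_A\|\Psi\|_*|y|$ for $|y|\le\ell$.

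By \eqref{4.n} and \eqref{4.field}, the last term in \eqref{4.Wt} is at most $K\delta b^2$. Now consider a conductor $E_{i'}$ of stage $j'$, and put $\lambda=\ell^{j'-j}$. On $\supp\chi_{i'}$, the $L^2$ norm of $\zeta(\na n+n\na V)$ is at most $K_A\lambda^{-3/2}X_{i'}^{1/2}$. The $L^2$ norm of $\na\Phi$ there is at most $K_A\lambda^{3/2}m_{ii'}\|\Psi\|_*$, where $m_{ii'}=\min\{\lambda,\lambda^{-3}\}$. These weights are summable over $i'$.

We combine these estimates with \eqref{4.Psi}, Young's inequality, and the last inequality in \eqref{4.P}. With $\vartheta=c\Lambda$ for a small $c$, the result is
\begin{equation}\label{4.H}
 \mathcal H_i'+\vartheta\mathcal H_i+c_A\Lambda X_i\le b^2\Big(o(1)\Lambda\sum_{i'}m_{ii'}X_{i'}+K\Lambda^{1/4}\Big).
\end{equation}

{\em Step 3: Summation.} In the original time variable, let
$$
 \langle f\rangle_j(t)=\int_0^t\vartheta_je^{-\vartheta_j(t-t')}f(t')dt',\qquad \vartheta_j=\vartheta\ell_j^{-2}.
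$$
For $f\ge0$,
\begin{equation}\label{4.av}
 \langle f\rangle_j(t)\le\max\{1,\ell^{2(j'-j)}\}\sup_{t'\le t}\langle f\rangle_{j'}(t').
\end{equation}
For $j'\le j$, this follows by comparing the kernels. For $j'>j$, it follows from the identity $\langle f\rangle_j=\eta\langle f\rangle_{j'}+(1-\eta)\langle\langle f\rangle_{j'}\rangle_j$ with $\eta=\vartheta_j/\vartheta_{j'}$.

Let $Z$ be the supremum of $\langle X_i\rangle_j(t)$ over all conductors and all $t\le T$, where $j$ is the stage of $E_i$. It is finite: test \eqref{4.eq} with $\chi_i^2n$ and use \eqref{4.n} and \eqref{4.field}. At $t=0$, the function $u$ is constant where $\chi_i=1$, so $\mathcal H_i(0)\le Kb^2\delta^{1/2}$. The weights $m_{ii'}$ remain summable after multiplication by the factor in \eqref{4.av}. Since $b$ is nondecreasing, averaging \eqref{4.H} gives
$$
 \vartheta\mathcal H_i(t)+c_A\Lambda\langle X_i\rangle_j(t)\le b(t)^2\big(o(1)\Lambda Z+K\Lambda^{1/4}\big).
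$$
As $b\le1$, we first obtain $Z\le K\Lambda^{-3/4}$, and then the assertion.
\end{proof}

\begin{lemma}[Circuit equations]\label{lem.cir}
We have $\bar u_i=U_i+o(1)b_j$, and the charges satisfy \eqref{3.ode} with $\mathcal R_j=o(1)b_j$.
\end{lemma}

\begin{proof}
Insert $n=e^{-W}(\bar u_i+w)$ into \eqref{4.rho}. By Lemmas \ref{lem.pot} and \ref{lem.con}, the gate satisfies $g_j=\beta_ge^{-G_j}\bar u_i+o(1)b$. The same holds for $s_j$ and $c_j$ with $\beta_s$, $\beta_c$, and $Q_j$. This is the first assertion.

Next, $\rho_i'=-\frac{L^2}{2\nu}\int D\na\phi_i\cdot(\na n+n\na V)dx$. In a cylinder we have $D=D_1\zeta_2+\delta(1-\zeta_2)$. Hence
$$
 D\na\phi_i=\sum R_e^{-1}\alpha(\xi)\zeta_2(y)\na\xi+\delta Y,
$$
where the sum runs over the adjacent cylinders. The field $Y$ equals $(1-\zeta_2)\na\phi_i$ in the cylinders and $\na\phi_i$ elsewhere.

This field is smooth and bounded by $K/\delta$, and its support has volume at most $K\delta^{1/2}$. Its divergence is $\hat\phi_i\Delta\psi+(1-\zeta_2)\psi\hat\phi_i''$. We have $|\Delta\psi|\le K/\delta$ and $|\hat\phi_i''|\le K\delta^{-5}$. Moreover $\int|\hat\phi_i''|d\xi\le K/\delta$, because $\hat\phi_i'$ is monotone on each side of the gap. Therefore $\|\delta\diver Y\|_1\le K\delta^{1/2}$ and $\|\delta\diver Y\|_\infty\le K\delta^{-4}$. By interpolation, the norms of $\delta Y$ and $\delta\diver Y$ in $L^{q/(q-1)}$ are at most $K\delta^{1/4}$. After an integration by parts, $\delta Y$ thus contributes at most $K\delta^{1/4}b$ to $\rho_i'$.

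It remains to evaluate the $2L$ cylinders of valve $e$, in the units of its stage. By the choice of $h_e$, we have $(L^2/2\nu)\,2L\,\pi r^2/R_e=\kappa_e(1+o(1))$. Their contribution is therefore
$$
 \frac{\kappa_e(1+o(1))}{\pi r^2}\int\zeta_2(y)\big(\alpha'(\xi)n-\alpha(\xi)n\,\pa_\xi V\big)d\xi\,dy .
$$
By \eqref{4.n} and \eqref{4.field}, the drift term is at most $K_Lrb=o(1)b$. The support of $\zeta_2\alpha'$ lies in the two adjacent conductors $E_i$ and $E_{i'}$, up to a set of volume $K\delta^2$. On these conductors we use Lemma \ref{lem.con} and the first assertion. Let $V_e\in\{Q_j,0,G_j\}$ be the potential at the valve given by Lemma \ref{lem.pot}. Then the contribution equals
$$
 \kappa_ee^{-V_e}(U_{i'}-U_i)+o(1)b .
$$
For $e=4$, the level of the next gate carries the factor $\ell^{-2}$ in these units. We have obtained the currents \eqref{3.F}. A current $F$ in the units of stage $j-1$ equals $\ell F$ in the units of stage $j$, and \eqref{3.ode} follows.
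\end{proof}

\subsection{Proof of Theorem \ref{thm.bl}}

{\em Step 1: Bounds for the levels.} At $t=0$ we have $\bar V_{j_0}=o(1)$, by the mass bounds in the proof of Lemma \ref{lem.pot}. Hence $U_i(0)=U_i^0+o(1)$ for the first stage. The map from the three charges to the three levels is a homeomorphism of the closed octant. So these charges are $(1/A,1/A,A)+o(1)$. Also $g_{j_0+1}(0)=o(1)$, and all other charges vanish. Since $n$ is bounded on $[0,T]$, Proposition \ref{prop.ode} applies. With Lemma \ref{lem.cir}, it gives $\bar u_i\le2e^{3A}b_j$.

Consider a conductor that meets $\{|x|\ge\delta\ell_k\}$. In its units, $\bar n\ge\ell^2Mb_j=10e^{3A}b_j$ on it. As $W\ge-1$, we have $w\ge e^{3A}b_j$ wherever $v>0$. Lemma \ref{lem.con} yields
\begin{equation}\label{4.supp}
 |E_i\cap\{v>0\}|\le K\Lambda^{-3/4}.
\end{equation}

{\em Step 2: Improvement of \eqref{4.B1}.} We work in the original units and in the $k$th period. Let $\omega=\omega_j$ for some $j\ge0$, and put $f=\omega^{1/2}v^{q/2}\in H_0^1(\Omega)$. Let $\hat d=|x|$ for $|x|\ge\delta\ell_k$ and $\hat d=\ell_k$ otherwise. Then $\hat d\le d$, and
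$$
 |\na\omega|\le K\omega/d,\qquad |\na\bar n|\le2\bar n/\hat d,\qquad \Delta\bar n\le2\bar n/d^2 .
$$
The last inequality holds in the sense of distributions, because $|x|^{-a}$ is superharmonic and $\bar n$ is a minimum.

We test \eqref{4.eq} with $\omega v^{q-1}$ and write $\na n=\na v+\na\bar n$ on $\{v>0\}$. The term $\delta\na\bar n$ is integrated by parts, and all other terms are estimated by \eqref{4.field} and Young's inequality. In the terms containing $\Lambda\zeta$ we use $\bar n^2v^{q-2}\le\Lambda^{1/4}v^q+\Lambda^{-(q-2)/8}\bar n^q$. This gives
\begin{equation}\label{4.f}
\begin{aligned}
 \frac{d}{dt}\int f^2dx+c\int D|\na f|^2dx&\le K\Lambda^{5/4}\int\frac{\zeta f^2}{\hat d^2}dx
 +K\delta\int\frac{\omega(v^q+\bar n^q)}{d^2}dx\\
 &\quad+K\Lambda^{1-(q-2)/8}\int\frac{\omega\bar n^q}{\hat d^2}dx .
\end{aligned}
\end{equation}
We split the first integral on the right into three parts.
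\begin{itemize}
\item On the ball $\{|x|<\delta\ell_k\}$, it is at most $4\delta^2\int|\na f|^2dx$, by Hardy's inequality.
\item On the conductors that meet the complement of this ball, it is at most $K\Lambda^{-1/2}\int_E|\na f|^2dx$. This follows from \eqref{4.supp} and the Sobolev-Poincar\'e inequality on each component of $E_i$.
\item The set $\supp\zeta\setminus E$ has volume at most $K\delta^2\ell_{j'}^3$ in $\mathcal A_{j'}$. On it the integral is at most $K\delta^{4/3}\int|\na f|^2dx$, by the Sobolev inequality on each shell and Hardy's inequality.
\end{itemize}
Recall that $D\ge\Lambda$ on $E$ and $D\ge\delta=\Lambda^{-4}$ everywhere. For large $\Lambda$, all three parts are therefore absorbed by the left-hand side.

On $\{|x|<\ell_k\}$ we have
$$
 \int d^{-2}\bar n^q\,dx\le K\log(1/\delta)\ell_k^{1-2q},\qquad \int\hat d^{-2}\bar n^q\,dx\le K\delta^{-2}\ell_k^{1-2q}.
$$
Since $q=100$, also $\Lambda^{1-(q-2)/8}\delta^{-2}\le\delta^{1/2}$. Using \eqref{4.B1} for $v^q$, we deduce from \eqref{4.f} that
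$$
 \frac{d}{dt}\int\omega_jv^q\,dx\le K\delta^{1/2}\sum_{j'\le k}\min\{1,\ell_{j'}/\ell_j\}^{2q}\,\ell_{j'}^{1-2q}
 \le K\delta^{1/2}\ell_{\min\{j,k\}}^{1-2q}.
$$
The integral on the left vanishes at $t=0$ and does not increase when $k$ jumps. The $k$th period lasts at most $\ell_k^2$, and the periods with $k\ge j$ together last at most $2\ell_j^2$. Summing over the periods, we obtain \eqref{4.B1} with $K\delta^{1/2}$ in place of $\delta^{1/4}$.

{\em Step 3: Improvement of \eqref{4.B2}.} We use the units of stage $j$. As long as $b_j\le\delta^{1/10}$, the mass in $\mathcal A_j$ and the adjacent shells is at most $K\delta^{1/10}$, by \eqref{4.n}. The time that remains once $b_j>\delta^{1/10}$ is at most $2\delta^{-1/5}$.

Let $\chi$ be a cut-off function supported in these three shells. It is chosen to vanish within distance $\delta^{1/4}$ of $E\cup\pa\Omega$, and to equal $1$ on $\mathcal A_j$ outside a set of volume $K\delta^{1/4}$ and outside $E$. We may assume $|\na\chi|+|\Delta\chi|\le K\delta^{-1/2}$. Then $\chi n^0=0$ and $D=\delta$ on $\supp\chi$, so
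$$
 \bigg|\frac{d}{dt}\int\chi n\,dx\bigg|=\delta\bigg|\int n(\Delta\chi-\na V\cdot\na\chi)dx\bigg|\le K\delta^{1/2}.
$$
Hence $\int\chi n\,dx\le K\delta^{1/10}$ at all times. By \eqref{4.n}, the omitted set of volume $K\delta^{1/4}$ carries a mass of at most $K\delta^{1/10}$. This gives \eqref{4.B2} with $K\delta^{1/10}$ in place of $\delta^{1/20}$.

{\em Step 4: Conclusion.} Fix $L$, $r$, $\Lambda$ so that all the preceding estimates hold and the new constants are strictly smaller than the assumed ones. On each compact interval of existence, $n$ is bounded and continuous in $L^q$. So \eqref{4.B2} holds automatically for all large $j$, and only finitely many conditions have to be monitored. These conditions become weaker when $k$ jumps. By continuity, \eqref{4.B1} and \eqref{4.B2} hold as long as $n$ and $k(t)$ are defined.

Suppose that only finitely many $t_k$ were reached. Then $T^*<\infty$, and \eqref{4.B1} would bound $\|n(t)\|_q$ on $[0,T^*)$, contradicting Lemma \ref{lem.loc}. Hence all $t_k$ are reached, and $t_\infty=\lim t_k\le2\ell_{j_0}^2$.

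By Proposition \ref{prop.ode}, $c_j\ge A/2$ for $j_0\le j<k(t)$. Thus $\int_{\mathcal A_j}n\,dx\ge c\,\ell_j$ for each such $j$. Since $\mathcal G(0,y)=(|y|^{-1}-1)/(4\pi)$, and by H\"older's inequality on each shell,
$$
 V(0,t)\ge c\,(k(t)-j_0),\qquad \|n(t)\|_{3/2}^{3/2}\ge c\,(k(t)-j_0).
$$
Both quantities tend to infinity as $t\to t_\infty$. Therefore $T^*=t_\infty$, and the proof is complete. \qed

\begin{appendix}
\section{A boundedness result}

The following estimate is a version of the iteration of Alikakos \cite{Ali79}.

\begin{lemma}\label{lem.bd}
Let $a_\pm$ be measurable with $0<a_*\le a_\pm\le a^*$, let $\kappa\ge0$, and let $\mathbf b\in L^\infty(\Omega\times(0,T))^3$. Let $y_\pm$ be a weak solution to
$$
 \pa_ty_\pm-\diver\big(a_\pm(\na y_\pm+y_\pm\mathbf b)\big)=\kappa(y_\mp-y_\pm)
$$
with initial and boundary values in $[0,k]$. Then, for every $s>3$,
$$
 0\le y_\pm\le K\Big(k+\sup_{t\le T}\|y_+(t)+y_-(t)\|_1\Big).
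$$
The constant $K$ depends only on $\Omega$, $a_*$, $a^*$, $s$, and the norm of $\mathbf b$ in $L^\infty(0,T;L^s(\Omega))$.
\end{lemma}

\begin{proof}
Testing with the negative parts and applying Gronwall's lemma shows that $y_\pm\ge0$. Let $v_\pm=(y_\pm-k)^+$ and $Y_m=\sum_\pm\int_\Omega v_\pm^m\,dx$. For $m\ge2$ we test with $v_\pm^{m-1}$. This is justified by first using $\min\{v_\pm,R\}^{m-2}v_\pm$, applying Gronwall's lemma, and letting $R\to\infty$. The coupling term has a good sign, and we find that
$$
 Y_m'+c\sum_\pm\|\na v_\pm^{m/2}\|_2^2\le Km^2\sum_\pm\int_\Omega|\mathbf b|^2(v_\pm^m+k^m)dx .
$$
Since $2s/(s-2)<6$, the Gagliardo-Nirenberg inequality gives an exponent $\beta=\beta(s)$ such that
$$
 \int_\Omega(1+|\mathbf b|^2)f^2dx\le\eps\|\na f\|_2^2+K\eps^{-\beta}\|f\|_1^2\qquad\text{for }f\in H_0^1(\Omega),\ 0<\eps<1 .
$$
Taking $f=v_\pm^{m/2}$ and $\eps$ of order $m^{-2}$, we obtain
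$$
 Y_m'+Y_m\le Km^{2+2\beta}(Y_{m/2}^2+k^m),\qquad Y_m(0)=0 .
$$
So the numbers $M_m=\max\{k,\sup_tY_m^{1/m}\}$ satisfy $M_m\le(2Km^{2+2\beta})^{1/m}M_{m/2}$. The product of these factors over $m=2,4,8,\ldots$ converges, which proves the lemma.
\end{proof}
\end{appendix}

\end{document}
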